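\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[textwidth=150mm,textheight=225mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
{\Large\bfseries A short proof of the existence of extreme\\[2pt] rotating waves in annular domains\par}
\vspace{1em}
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We consider steady rotating water waves around a circular core under radial gravity. Q.~Wang proved that the global bifurcation continuum of this problem leads to an extreme wave with a $120^\circ$ crest unless its parameter degenerates, and he excluded degeneration in an explicit parameter region. We give a short proof of this theorem in its full range. The main step is a slope bound of $60^\circ$, proved for a single wave by applying the maximum principle to one harmonic function. It replaces the Nekrasov kernel estimates, the invariant cone, the flow-force bound for the trough and the polynomial inequality of the original proof. A contour integral excludes returns to the laminar flow and leads to an upper bound for the parameter. The limit is a classical solution with a Lipschitz profile, and its corner follows from a brief blow-up argument.
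\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Stokes conjecture}
Stokes predicted that the highest steady gravity wave has a stagnant crest with an angle of $120^\circ$ \cite{Stokes}. For irrotational waves under vertical gravity, Toland \cite{Toland} obtained a wave with a stagnant crest as a limit along the branch of Keady and Norbury \cite{KN78}. Its angle was established by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Plotnikov}. V\u{a}rv\u{a}ruc\u{a} \cite{V09} studied the crest by blow-up in the physical plane, and V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW} did so with a monotonicity formula of the type introduced in \cite{Weiss}.

\subsection{Global bifurcation and slope bounds}
In the hodograph formulation of Constantin and Strauss \cite{CS}, a continuum of waves can be followed until the horizontal relative velocity becomes small. This may signal either stagnation or a vertical tangent, and a slope bound rules out the second possibility. Amick \cite{Amick} proved such a bound for flat irrotational waves. His first step shows that the real part of a power of the complex velocity is monotone along the surface, by continuation in the exponent. Strauss and Wheeler \cite{SW} adapted this idea to favourable vorticity, using continuation along the branch.

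\subsection{The annular model}
Li and Wang \cite{LW} constructed a global continuum of waves on a fluid layer surrounding a disc. In logarithmic polar coordinates their problem has a flat bed, but the speed prescribed on the surface need not decrease with height. Its derivative may have the wrong sign at low levels, which obstructs the usual slope estimates.

The two existing approaches both use a flow force to keep the trough above those levels. Mao and Wang \cite{MW} obtain stagnation at the crest in this way, and the corner under an additional slope hypothesis. Wang \cite{Wang} proves a slope bound, and with it the existence of the extreme wave. We know of no other proof of his theorem.

\subsection{Main results}
We reprove the main theorem of \cite{Wang}, which is Theorem~2.5 there, together with its precise forms, Theorems~7.19 and~7.21. Our statement is Theorem~\ref{thm_main}. The hypotheses are unchanged, and two conclusions are slightly stronger. The slope stays below $60^\circ$ without the extra condition (C1) of \cite{Wang}. The extreme wave is a classical solution, smooth away from its crest, and not only a variational one.

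\subsection{Main ideas}
Let $\zeta=\psi+i\phi$ be the complex potential and $\Lambda=\tau-i\vartheta$ the logarithm of the complex velocity.
\begin{itemize}
\item \emph{An argument in place of a real part.} Amick's method concerns the sign of $\operatorname{Re}\partial_\phi e^{a\Lambda}$. We bound the \emph{argument} of $\partial_\phi e^{3\Lambda/2}$, and from one side only. A count of zeros shows that this argument is harmonic. At a surface point where the bound fails, the prescribed speed automatically decreases with height. Hence the low levels play no role, and no continuation is needed.
\item \emph{An exact dispersion relation.} By Cauchy's theorem, every monotone wave satisfies the linear dispersion relation at some level between trough and crest. This identifies the only possible laminar limit. Combined with a flux identity, it also bounds the parameter.
\item \emph{A Lipschitz limit.} We keep the slope bound when passing to the limit. The blow-up then involves only even Lipschitz graphs, and requires neither non-degeneracy estimates nor a classification of densities.
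\end{itemize}

\subsection{Relation to the work of Wang}
The only result on water waves that we use without proof is the theorem of \cite{LW} that defines the continuum. It is also the starting point of \cite{Wang}. Table~\ref{tab} lists the steps that are replaced.

Several ideas are retained from \cite{Wang}, with proofs included: the splitting by the half-period shift, the crossing invariant and its parameter floor, the weighted maximum principle for the speed, and the use of a perturbed Weiss formula and a sector barrier at the crest. The theorems of \cite{Wang} on crests of arbitrary, possibly asymmetric or overhanging, solutions and on the direction of bifurcation are separate results. We neither use nor reprove them.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.19\linewidth}p{0.46\linewidth}p{0.27\linewidth}@{}}
\toprule
Step & In \cite{Wang} & Here\\
\midrule
Strict monotonicity & Five nodal conditions, Serrin's corner lemma & Lemma~\ref{lem_strict}\\
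No laminar return & Compactness and spectrum of the linearization & Lemma~\ref{lem_dispersion}\\
Upper bound for $\alpha$ & Picone inequality, angular flow force & Proposition~\ref{prop_parameter}\\
Slope bound & Nekrasov kernel, structural inequality, invariant cone, trough bound, polynomial positivity & Theorem~\ref{thm_slope}\\
Limit and corner & Variational limits, non-degeneracy, classification of densities & Lemma~\ref{lem_regularity}, Proposition~\ref{prop_corner}\\
\bottomrule
\end{tabular}
\caption{The two proofs compared.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec_model} contains the model and the statements. Section~\ref{sec_tools} derives the basic identities and inequalities, and Section~\ref{sec_corner} treats the crest. Section~\ref{sec_continuum} describes the continuum and bounds its parameter. Section~\ref{sec_slope} proves the slope bound and completes the proof. Section~\ref{sec_open} records what is left open.

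\section{The model and the main results}\label{sec_model}

\subsection{The annular model}
Fix $\gamma>0$ and $p_0<0$, and put $R_0=e^\gamma$ and $c_0=p_0^2/(\gamma R_0)^2$. For a real parameter $\alpha$ let
\[
Q_\alpha(R)=(R-\alpha)^2-\Delta(\alpha),\qquad \Delta(\alpha)=(\alpha-R_0)^2-c_0 ,
\]
so that $Q_\alpha(R_0)=c_0$. In polar coordinates $(R,\theta)$, we seek a $2\pi$-periodic profile $S>1$ and a harmonic function $\Psi$ in $\Omega=\{1<R<S(\theta)\}$ with
\begin{equation}\label{eq_model}
\Psi=1\ \text{ on }R=1,\qquad \Psi=0\ \text{ and }\ p_0^2|\nabla\Psi|^2=Q_\alpha(S)\ \text{ on }R=S(\theta).
\end{equation}
We extend $\Psi$ by zero beyond the surface. A solution is \emph{circular} if $S$ is constant. The \emph{laminar} solution $S\equiv R_0$, $\Psi=1-\log R/\gamma$ exists for all $\alpha$. Three values of the parameter matter:
\[
\alpha_+=R_0+\sqrt{c_0},\qquad \alpha_\circ=R_0+\frac{c_0}{R_0}\Big(1+\frac1\gamma\Big),\qquad \alpha_c=R_0+\frac{c_0}{R_0}(1+\coth\gamma).
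\]
Always $\alpha_c>\alpha_\circ$. Moreover $\alpha_c>\alpha_+$ exactly when $c_0>\sinh^2\gamma$, and $\alpha_\circ>\alpha_+$ exactly when $c_0>\gamma^2e^{2\gamma}/(1+\gamma)^2$. For $\alpha\ge\alpha_+$ the roots $r_\pm=\alpha\pm\sqrt\Delta$ of $Q_\alpha$ are real and exceed $R_0$.

For $x=(\varrho\cos\varphi,\varrho\sin\varphi)$, the Stokes corner flow is
\[
U(x)=\varrho^{3/2}\cos\big(\tfrac32(\varphi-\tfrac\pi2)\big)\quad\text{if }\tfrac\pi6<\varphi<\tfrac{5\pi}6,\qquad U(x)=0\quad\text{otherwise}.
\]

\begin{definition}[Regular, monotone and extreme waves]\label{def_waves}
A \emph{regular wave} is a solution of \eqref{eq_model}, even in $\theta$, with $S\in C^3$, $\Psi\in C^3(\overline\Omega)$ and $\Psi_R<0$ on $\overline\Omega$. It is \emph{monotone} if it is not circular and $S'\le0$ on $(0,\pi)$.

An \emph{extreme Stokes wave} is an even solution with $\alpha>\alpha_+$, $S$ Lipschitz and nonincreasing on $[0,\pi]$, and $\Psi\in C^1(\overline\Omega)$, which has the following properties.
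\begin{enumerate}
\item The crest $P=(S(0),0)$ lies on $R=r_-$ and is the only surface point where $\nabla\Psi=0$. Away from $P$ the solution is smooth.
\item The tangent cone of $\Omega$ at $P$ is the sector of $120^\circ$ bisected by $-\mathbf e_R$.
\item In the frame $(\mathbf e_\theta,-\mathbf e_R)$ at $P$,
\[
r^{-3/2}\Psi(P+rx)\longrightarrow\frac{2\Delta(\alpha)^{1/4}}{3|p_0|}\,U(x)\qquad(r\to0)
\]
locally uniformly, and the gradients converge in $L^2_{\rm loc}$.
\end{enumerate}
\end{definition}

A regular wave is determined by its height $h=R-1$ as a function of $\theta$ and $p=-\Psi\in[-1,0]$. Fix $s\in(0,1)$, and let $X$ be the space of $C^{3+s}$ functions $h(\theta,p)$ that are even and $2\pi$-periodic in $\theta$ and vanish at $p=-1$. With $S=1+h(\cdot,0)$ and $\alpha_s=\frac12(R_0-c_0/R_0)$, put
\[
\mathcal O_\delta=\big\{(\alpha,h)\in(\alpha_s,\infty)\times X:\ (1+h)h_p>\delta,\ \ SQ_\alpha(S)>\delta\big\}.
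\]
Solutions in $\overline{\mathcal O_\delta}$ are regular waves. Let $b$ be the laminar solution at $\alpha_c$. We always take $\delta>0$ so small that $b\in\mathcal O_\delta$. Let $\mathcal C_\delta$ be the component containing $b$ of the closure of the non-laminar solutions in $\mathcal O_\delta$. We quote \cite[Theorems~2.1 and~2.2]{LW} in the form used in \cite{Wang}.

\begin{theorem}[Li and Wang]\label{thm_LW}
Let $0<\gamma<1$ and $\sinh^2\gamma<c_0<e^{2\gamma}$.
\begin{enumerate}
\item Near $b$, the set $\mathcal C_\delta$ is a curve through $b$, along which $S=R_0(1+\varepsilon\cos\theta)+o(\varepsilon)$ in $C^{3+s}$ as $\varepsilon\to0$.
\item The set $\mathcal C_\delta$ is unbounded in $\mathbb R\times X$, or contains a laminar solution other than $b$, or meets $\partial\mathcal O_\delta$.
\end{enumerate}
\end{theorem}

\subsection{Principal conclusions}
Let $T$ be the shift $\theta\mapsto\theta+\pi$. The \emph{slope angle} of the surface is $\arctan(|S'|/S)$.

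\begin{theorem}[Global alternatives and the extreme wave]\label{thm_main}
Let $0<\gamma<1$ and $\sinh^2\gamma<c_0<e^{2\gamma}$.
\begin{enumerate}
\item There is a connected set $\mathcal C_\delta^+$ with $\mathcal C_\delta=\mathcal C_\delta^+\cup T\mathcal C_\delta^+$ and $\mathcal C_\delta^+\cap T\mathcal C_\delta^+=\{b\}$. Every wave of $\mathcal C_\delta^+\setminus\{b\}$ has $S'<0$ on $(0,\pi)$ and $S(\pi)<R_0<S(0)$. In particular, $b$ is the only circular solution in $\mathcal C_\delta$.
\item On $\mathcal C_\delta$,
\[
\alpha<A:=R_0+18\,c_0R_0^2\Big(\frac6{R_0-1}\Big)^3 .
\]
Every element with $\alpha\ge\alpha_+$ has $\alpha>\alpha_\circ$, $\max S<r_-$, and slope angle less than $60^\circ$.
\item Consider the following alternatives.
\begin{enumerate}
\item[(I)] For some $\delta_n\downarrow0$, waves of $\mathcal C^+_{\delta_n}$ converge to an extreme Stokes wave: $\alpha_n\to\alpha$, $S_n\to S$ and $\Psi_n\to\Psi$ uniformly, and $\nabla\Psi_n\to\nabla\Psi$ in $L^2$.
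\item[(II)] For some $\delta_n\downarrow0$, there are waves of $\mathcal C^+_{\delta_n}$ whose maximal slope angles tend to $90^\circ$.
\item[(III)] $\liminf_{\delta\downarrow0}\inf_{\mathcal C_\delta^+}\alpha\le\alpha_+$.
\end{enumerate}
If (III) fails, then (I) holds and (II) fails.
\item If $c_0>\gamma^2e^{2\gamma}/(1+\gamma)^2$, then $\alpha>\alpha_\circ>\alpha_+$ on every $\mathcal C_\delta$. Hence (III) fails, and the extreme Stokes wave exists.
\end{enumerate}
\end{theorem}

\noindent\emph{Source.} Part (a) is Proposition~\ref{prop_split}. Part (b) is contained in Lemma~\ref{lem_dispersion}, Proposition~\ref{prop_parameter} and Theorem~\ref{thm_slope}. Parts (c) and (d) are proved in Section~\ref{subsec_final}.

\section{Comparison principles, the dispersion relation and gradient bounds}\label{sec_tools}

\subsection{Conformal variables}
Put
\[
t=\log R,\qquad \eta=\log S,\qquad m=|p_0|,\qquad \psi=m(1-\Psi),\qquad g(t)=e^t\sqrt{Q_\alpha(e^t)} .
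\]
From now on $\nabla\psi=(\psi_t,\psi_\theta)$. Then $\psi$ is harmonic in $0<t<\eta(\theta)$ and vanishes on $t=0$, while $\psi=m$ and $|\nabla\psi|=g(t)$ on the surface. We have
\begin{equation}\label{eq_g}
\gamma g(\gamma)=m,\qquad \frac{g'(t)}{g(t)}=1-\frac{R(\alpha-R)}{Q_\alpha(R)} .
\end{equation}

\begin{lemma}[Concavity]\label{lem_concave}
Let $\alpha\ge\alpha_+$ and $t_-=\log r_-$. On $(-\infty,t_-)$, the function $\log g$ is concave, $g\le\alpha^2$, and $g''<0$ wherever $g'\le0$.
\end{lemma}
\begin{proof}
Each term of $\log g=t+\frac12\log(r_--e^t)+\frac12\log(r_+-e^t)$ is concave, and $g\le R(\alpha-R)\le\alpha^2$. On $(0,r_-)$ we have $(\sqrt{Q_\alpha})'<0$ and $(\sqrt{Q_\alpha})''=-\Delta\,Q_\alpha^{-3/2}\le0$. Hence $G(R)=R\sqrt{Q_\alpha(R)}$ has $G''<0$, and $g''=g'+R^2G''<g'$.
\end{proof}

Consider a regular wave, and let $w=t+i\theta$. Let $\zeta(w)=\psi+i\phi$ be holomorphic with $\zeta(0)=0$. Since $\psi_t>0$, we may introduce Levi-Civita's function
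\[
\Lambda=\tau-i\vartheta=\log\frac{d\zeta}{dw},\qquad |\vartheta|<\frac\pi2,\qquad \nabla\psi=e^\tau(\cos\vartheta,\sin\vartheta).
\]
The level curves of $\psi$ are periodic graphs over $\theta$, along which $\phi$ increases strictly. So $\zeta$ maps the fluid conformally onto the strip $0<\psi<m$. By evenness, the half-period $0<\theta<\pi$ corresponds to a rectangle
\[
Z=\{0<\psi<m,\ 0<\phi<\ell\}.
\]
We call $\psi=m$ its \emph{top}, $\psi=0$ its \emph{bottom}, and $\phi\in\{0,\ell\}$ its \emph{sides}. On the bottom and the sides, $\vartheta=0$.

We regard $\Lambda$ as a function of $\zeta$. By reflection it is holomorphic in $|\psi|<m$ and $C^2$ up to the boundary, with
\begin{equation}\label{eq_symmetry}
\Lambda(\zeta+2i\ell)=\Lambda(-\zeta)=\Lambda(\zeta),\qquad \Lambda(\bar\zeta)=\overline{\Lambda(\zeta)} .
\end{equation}
In particular $\tau$ is even in $\psi$, so it takes its maximum and its minimum on the top. The Cauchy--Riemann equations and $dw/d\zeta=e^{-\Lambda}$ give
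\begin{equation}\label{eq_CR}
\tau_\phi=\vartheta_\psi,\qquad \tau_\psi=-\vartheta_\phi,\qquad t_\phi=-e^{-\tau}\sin\vartheta,\qquad t_\psi=\theta_\phi=e^{-\tau}\cos\vartheta .
\end{equation}
On the top, $\eta'=-\tan\vartheta$ and $e^\tau=g(t)$. Differentiating the latter, we get
\begin{equation}\label{eq_top}
\vartheta_\psi=\tau_\phi=-\frac{g'(t)}{g(t)^2}\,\sin\vartheta\qquad\text{on }\psi=m .
\end{equation}

\subsection{Crest, trough and an intermediate level}
The first lemma is the comparison with uniform streams; see \cite{KN75} for flat waves and \cite{Wang} for the annulus.

\begin{lemma}[Crest--trough comparison]\label{lem_compare}
Every monotone wave satisfies $\eta(0)\,g(\eta(0))<m<\eta(\pi)\,g(\eta(\pi))$.
\end{lemma}
\begin{proof}
By the maximum principle, $\psi-mt/\eta(0)$ is positive in the fluid, and $mt/\eta(\pi)-\psi$ is positive in $0<t<\eta(\pi)$. The first function vanishes at the crest and the second at the trough. At both points $\psi_t=g(\eta)$, so the Hopf lemma gives the claim.
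\end{proof}

The next lemma tests the squared velocity against an exponential function, in the spirit of the nonlocal identities of \cite{AFM}.

\begin{lemma}[Exact dispersion relation]\label{lem_dispersion}
For every monotone wave there is $t_1\in[\eta(\pi),\eta(0)]$ with
\begin{equation}\label{eq_dispersion}
g'(t_1)=-g(t_1)\coth t_1 .
\end{equation}
If $\alpha\ge\alpha_+$, then $\eta(0)<t_-$ and $g'(\eta(0))<0$.
\end{lemma}
\begin{proof}
Let $F=d\zeta/dw$, and integrate $F^2\sinh w\,dw$ around the half-period $\{0<t<\eta(\theta),\ 0<\theta<\pi\}$. This form is real on $t=0$, on $\theta=0$ and on $\theta=\pi$. On the surface $F\,dw$ is imaginary, so $F^2dw=-g^2\,d\bar w$. The imaginary part of Cauchy's theorem, followed by an integration by parts, gives
\[
0=\int_0^\pi g(\eta)^2\big(\eta'\cosh\eta\sin\theta-\sinh\eta\cos\theta\big)\,d\theta
=2\int_0^\pi g(\eta)\,(g\sinh)'(\eta)\,\eta'\sin\theta\,d\theta .
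\]
The weight $g(\eta)\eta'\sin\theta$ is nonpositive and not identically zero. Hence $(g\sinh)'$ vanishes somewhere in the range of $\eta$, which is \eqref{eq_dispersion}.

Let $\alpha\ge\alpha_+$. The range of $S$ is an interval on which $Q_\alpha>0$, so it avoids $[r_-,r_+]$. It contains $e^{t_1}$, and $e^{t_1}<\alpha$ by \eqref{eq_g}, because $g'(t_1)<0$. Thus $S<r_-$. By the concavity of $\log g$, $g'<0$ on $[t_1,t_-)$.
\end{proof}

\subsection{Gradient bounds}
The following estimate is a form of the weighted maximum principle of \cite{Wang}. For flat waves compare \cite{Spielvogel}, and for the role of log-concavity see \cite{V08}.

\begin{lemma}[Speed bounds]\label{lem_speed}
For a monotone wave with $\alpha\ge\alpha_+$, we have $\min_\theta g(\eta(\theta))\le|\nabla\psi|\le\alpha^2$. Moreover $|\nabla\psi|\le g(t)$ at every fluid point with $g'(t)<0$.
\end{lemma}
\begin{proof}
The first claim holds because $\tau$ takes its extrema on the surface. For the second, let $\mu=-g'(t_0)/g(t_0)>0$. The harmonic function $\tau+\mu t$ has $t$-derivative $\mu>0$ on the bottom, so its maximum lies on the surface. There it equals $\log g(t)+\mu t$, which is at most $\log g(t_0)+\mu t_0$ by concavity. Hence $\tau\le\log g(t_0)$ at the level $t=t_0$.
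\end{proof}

\section{The crest shape}\label{sec_corner}

This section is local and independent of the others. Its first step is the monotonicity formula of \cite{Weiss,VW}, with an error term as in \cite{Wang}. The alternative between a corner and a horizontal tangent goes back to \cite{V09}.

\begin{proposition}[Stokes corner]\label{prop_corner}
Let $f(y_1)$ be even and Lipschitz, with $f(0)=0$, and smooth and nondecreasing for small $y_1>0$. Put $D=\{y_2>f(y_1)\}$. Let $\omega$ be smooth, with $\omega(0)=0$ and $\omega'(0)=\kappa>0$. Suppose that, near the origin, $u$ is positive and harmonic in $D$, continuous on $\overline D$, smooth on $\overline D\setminus\{0\}$, and
\[
|\nabla u|^2\le C|y|\ \text{ in }D,\qquad u=0\ \text{ and }\ |\nabla u|^2=\omega(y_2)\ \text{ on }\partial D\setminus\{0\}.
\]
Extend $u$ by zero. Then, as $r\downarrow0$, $f(r)/r\to1/\sqrt3$ and $r^{-3/2}u(ry)\to\frac13\sqrt{2\kappa}\,U(y)$ locally uniformly. The gradients are locally uniformly bounded, and they converge locally uniformly off the rays $y_2=|y_1|/\sqrt3$.
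\end{proposition}
\begin{proof}
\emph{Step 1: the Weiss formula.} Note that $u\le C'|y|^{3/2}$. Let $D_r=D\cap B_r$ and $\Gamma_r=D\cap\partial B_r$. The field $(|\nabla u|^2+\omega)y-2(y\cdot\nabla u)\nabla u$ has divergence $2\omega+y_2\omega'$ and is tangent to $\partial D$. Applying the divergence theorem to it and to $u\nabla u$, we get
\[
r\int_{\Gamma_r}\big(|\nabla u|^2+\omega-2u_\nu^2\big)=\int_{D_r}(2\omega+y_2\omega'),\qquad \int_{D_r}|\nabla u|^2=\int_{\Gamma_r}uu_\nu .
\]
With these identities, differentiation of the bounded function
\[
\Phi(r)=r^{-3}\int_{D_r}\big(|\nabla u|^2+\omega\big)-\frac32r^{-4}\int_{\Gamma_r}u^2
\]
gives
\[
\Phi'(r)=2r^{-3}\int_{\Gamma_r}\Big(u_\nu-\frac{3u}{2r}\Big)^2+r^{-4}\int_{D_r}(y_2\omega'-\omega).
\]
The last term is bounded, since $y_2\omega'-\omega=O(y_2^2)$. Hence, for small $r_0$,
\begin{equation}\label{eq_weiss}
\int_{B_{r_0}}|y|^{-5}\big(y\cdot\nabla u-\tfrac32u\big)^2\,dy<\infty .
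\end{equation}

\emph{Step 2: blow-up limits.} The functions $u_r(y)=r^{-3/2}u(ry)$ and $f_r(y_1)=f(ry_1)/r$ are locally uniformly Lipschitz. Let $(u_0,f_0)$ be a locally uniform limit along a sequence $r\to0$. Then $u_0\ge0$ is harmonic above the graph of $f_0$ and zero on and below it. The gradients converge locally uniformly off this graph, and hence in $L^2_{\rm loc}$. The integral in \eqref{eq_weiss} for $u_r$ over $B_K$ equals that for $u$ over $B_{Kr}$, so it tends to zero. Thus $u_0$ is homogeneous of degree $3/2$.

The field $2u_{y_2}\nabla u-|\nabla u|^2e_2$ is divergence free in $D$, and its outward flux through the graph is $-|\nabla u|^2dy_1$. So, for test functions $\xi$ supported near the origin,
\begin{equation}\label{eq_momentum}
\int\big(2u_{y_2}\nabla u-|\nabla u|^2e_2\big)\cdot\nabla\xi\,dy=-\int\omega(f(y_1))\,\xi(y_1,f(y_1))\,dy_1 .
\end{equation}
After rescaling, this identity passes to $(u_0,f_0)$, with $\kappa f_0$ in place of $\omega(f)$.

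If $u_0\equiv0$, it follows that $f_0\equiv0$. Otherwise $u_0>0$ everywhere above the graph of $f_0$. By homogeneity and evenness, this region is a sector symmetric about the $y_2$-axis. The degree $3/2$ forces its opening to be $2\pi/3$. Hence $f_0=|y_1|/\sqrt3$ and $u_0=cU$ with $c>0$. The limit of \eqref{eq_momentum} now says that $|\nabla u_0|^2=\kappa y_2$ on the two rays. This is $\frac94c^2=\frac\kappa2$, so $c=\frac13\sqrt{2\kappa}$.

\emph{Step 3: the flat limit does not occur.} By Step 2, the continuous function $f(r)/r=f_r(1)$ has no limit points as $r\to0$ other than $0$ and $1/\sqrt3$. So it converges to one of them. If the limit were $0$, then near the origin $D\cup\{0\}$ would contain the closed sector $|\varphi-\frac\pi2|\le\frac{3\pi}8$. The maximum principle would give $u\ge\varepsilon\varrho^{4/3}\cos(\frac43(\varphi-\frac\pi2))$ there for some $\varepsilon>0$, contradicting $u\le C'\varrho^{3/2}$. Hence every blow-up limit is the corner, and the whole family converges.
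\end{proof}

\section{Monotone waves and bounds for the parameter}\label{sec_continuum}

From here on we assume the hypotheses of Theorem~\ref{thm_main}.

\subsection{Monotonicity and crossing along the continuum}

\begin{lemma}[Strict monotonicity]\label{lem_strict}
For a monotone wave, $\vartheta(m,\phi)>0$ for $0<\phi<\ell$, and $\vartheta_\phi(m,0)>0>\vartheta_\phi(m,\ell)$. Equivalently, $\eta'<0$ on $(0,\pi)$ and $\eta''(0)<0<\eta''(\pi)$.
\end{lemma}
\begin{proof}
The boundary values of $\vartheta$ on $\partial Z$ are nonnegative and not all zero, so $\vartheta>0$ in $Z$. Let $\mu$ be the maximum of $|g'|/g^2$ on the surface. The harmonic function $\vartheta_\psi+\mu\vartheta$ vanishes on the sides and is nonnegative on the bottom. By \eqref{eq_top} it is nonnegative on the top, and hence in $Z$. Integration in $\psi$ gives
\[
\vartheta(m,\phi)\ge e^{-\mu m/2}\,\vartheta(m/2,\phi)\qquad(0\le\phi\le\ell).
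\]
Both sides vanish at the endpoints. The right-hand side is positive in between, and by the Hopf lemma its derivative at each endpoint is nonzero.
\end{proof}

\begin{proposition}[Splitting of the continuum]\label{prop_split}
Let $\mathcal N$ be the set of monotone waves in $\mathcal C_\delta$ with $\eta(\pi)<\gamma<\eta(0)$. Then Theorem~\ref{thm_main}(a) holds with $\mathcal C_\delta^+=\mathcal N\cup\{b\}$.
\end{proposition}
\begin{proof}
The conditions on $\eta$ in Lemma~\ref{lem_strict} are open among even periodic $C^2$ functions. So $\mathcal N$ is open in $\mathcal C_\delta$.

A limit of elements of $\mathcal N$ is a regular wave with $\eta'\le0$ on $(0,\pi)$ and $\eta(\pi)\le\gamma\le\eta(0)$. If it is not circular, both inequalities are strict by Lemma~\ref{lem_compare}, because $\gamma g(\gamma)=m$. It then lies in $\mathcal N$. If it is circular, then $\eta\equiv\gamma$, and the levels $t_1$ of the approximating waves tend to $\gamma$. Thus $g'(\gamma)=-g(\gamma)\coth\gamma$, which by \eqref{eq_g} means $\alpha=\alpha_c$. This shows that $\mathcal C_\delta^+$ is closed.

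The shift $T$ preserves the problem and $\mathcal O_\delta$ and fixes $b$, so it preserves $\mathcal C_\delta$. The set $\mathcal C_\delta^+\cup T\mathcal C_\delta^+$ is closed. It is also open in $\mathcal C_\delta$, since it contains a neighbourhood of $b$ by Theorem~\ref{thm_LW}(a). Hence it equals $\mathcal C_\delta$. The two halves meet only in $b$. A relatively open and closed subset of $\mathcal C_\delta^+$ that omits $b$ is open and closed in $\mathcal C_\delta$, and therefore empty. So $\mathcal C_\delta^+$ is connected.
\end{proof}

\subsection{The floor and the upper bound}

\begin{proposition}[Parameter bounds]\label{prop_parameter}
On $\mathcal C_\delta$ we have $\alpha<A$ and $\alpha\notin[\alpha_+,\alpha_\circ]$.
\end{proposition}
\begin{proof}
Put $a=(R_0-1)/6$. Then $A-R_0=18c_0R_0^2/a^3>4c_0/a>\alpha_c-R_0$. So $A>\alpha_c>\max\{\alpha_+,\alpha_\circ\}$, and it suffices to consider a wave of $\mathcal N$ with $\alpha\ge\alpha_+$.

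\emph{The floor.} The function $\log(t\,g(t))$ is concave on $(0,t_-)$. By Lemma~\ref{lem_compare}, its value at $\eta(\pi)<\gamma$ exceeds its value $\log m$ at $\gamma$. So its derivative at $\gamma$ is negative. By \eqref{eq_g}, this is $\alpha>\alpha_\circ$.

\emph{The upper bound.} Suppose $\alpha\ge A$, and put $\beta=\alpha-R_0$. In terms of $\sigma=e^{t_1}$, relation \eqref{eq_dispersion} reads
\[
\frac1{r_--\sigma}+\frac1{r_+-\sigma}=\frac2{\sigma-1}+\frac2{\sigma+1}.
\]
Hence $\sigma-1<4(r_--\sigma)$. Also $r_--R_0=c_0/(r_+-R_0)\le c_0/\beta<a/4$. Together these give $5\sigma<4R_0+a+1=5(R_0-a)$. So the range of $S$ contains $[R_0-a,R_0]$. On this interval $Q_\alpha(R)\ge2\beta(R_0-R)$, and $\log R\ge\frac56\gamma$ by the concavity of the logarithm.

By \eqref{eq_CR}, the integral $\int_0^\ell t\,d\phi$ has $\psi$-derivative $\pi$, so it equals $\pi m$ on the top. There $d\phi\ge g(t)\,|dt|=\sqrt{Q_\alpha}\,|dR|$. Therefore
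\[
\pi m\ge\int_{R_0-a}^{R_0}\log R\,\sqrt{Q_\alpha(R)}\,dR\ge\frac59\gamma\sqrt{2\beta a^3}\ge\frac{10}3\gamma R_0\sqrt{c_0}=\frac{10}3m ,
\]
which is false.
\end{proof}

\section{The slope bound and the global theorem}\label{sec_slope}

\subsection{The slope bound}
The next theorem does not assume that the wave belongs to the continuum.

\begin{theorem}[Slope bound]\label{thm_slope}
Every monotone wave with $\alpha\ge\alpha_+$ satisfies $|\vartheta|<\pi/3$.
\end{theorem}
\begin{proof}
We study $\chi=-\arg\Lambda_\phi=\arg(\tau_\phi+i\vartheta_\phi)$, where $\Lambda_\phi=i\Lambda'(\zeta)$ is holomorphic.

\emph{Step 1: $\chi$ on the top.} Suppose $\tau_\phi=0$ at a point of the open top. By \eqref{eq_top} and Lemma~\ref{lem_strict}, $g'(t)=0$ there. Since $\log g$ is concave, $\tau$ attains at this point its maximum over the top, and hence over $\overline Z$. The Hopf lemma gives $\vartheta_\phi=-\tau_\psi<0$. At the trough, too, $\tau_\phi=0$ and $\vartheta_\phi<0$.

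Thus $\tau_\phi+i\vartheta_\phi$ avoids the half-axis $i[0,\infty)$ for $0<\phi\le\ell$. It has a continuous argument with
\begin{equation}\label{eq_range}
-\frac{3\pi}2<\chi(m,\phi)<\frac\pi2\quad(0<\phi\le\ell),\qquad \chi(m,\ell)=-\frac\pi2 .
\end{equation}
At the crest, $\tau_\phi=0<\vartheta_\phi$. For small $\phi>0$ we have $\tau_\phi>0$, by \eqref{eq_top} and Lemma~\ref{lem_dispersion}. So $\chi$ extends continuously with $\chi(m,0)=\pi/2$.

\emph{Step 2: $\chi$ in the rectangle.} By Step 1, $\arg\Lambda_\phi$ increases by $\pi$ along the top of $Z$. By \eqref{eq_symmetry}, it increases by $4\pi$ along the oriented boundary of the cylinder $\{|\psi|<m\}/2i\ell\mathbb Z$. So $\Lambda_\phi$ has exactly two zeros in this cylinder, counted with multiplicity. Being odd and $2i\ell$-periodic, it vanishes at $0$ and at $i\ell$. These zeros are therefore simple, and there are no others.

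It follows that $\chi$ extends to a $C^1$ function on $\overline Z\setminus\{0,i\ell\}$, harmonic in $Z$. On the sides $\tau_\phi=0$, and on the bottom $\vartheta_\phi=0$, so $\chi$ is constant on each of these three edges. It equals $\pi/2$ on $\phi=0$ and $-\pi/2$ on $\phi=\ell$. As the zeros are simple,
\[
\chi=\frac\pi2-\arg\zeta+o(1)\ \text{ near }0,\qquad \chi=-\frac\pi2-\arg(\zeta-i\ell)+o(1)\ \text{ near }i\ell,
\]
with the arguments in $[0,\frac\pi2]$ and $[-\frac\pi2,0]$ respectively. Hence $\chi=0$ on the bottom. The nonconstant harmonic function
\[
H=\chi+\tfrac32\vartheta
\]
thus satisfies $\limsup H\le\pi/2$ at every point of $\partial Z$ outside the open top.

\emph{Step 3: $H<\pi/2$ on the open top.} If not, $H$ attains its maximum at a point of the open top. At this point
\[
H\ge\frac\pi2,\qquad H_\phi=0,\qquad H_\psi>0,
\]
the last by the Hopf lemma. Since $0<\vartheta<\pi/2$, the first inequality and \eqref{eq_range} give $-\pi/4<\chi<\pi/2$. So $\tau_\phi>0$. Then $g'(t)<0$ by \eqref{eq_top}, and $g''(t)<0$ by Lemma~\ref{lem_concave}.

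The function $\log|\Lambda_\phi|+\frac32\tau-iH$ is a branch of $\log\Lambda_\phi+\frac32\Lambda$, so $H_\psi=\partial_\phi(\log|\Lambda_\phi|+\frac32\tau)$. On the top, near our point, \eqref{eq_top} reads $|\Lambda_\phi|\cos\chi=|g'(t)|\,e^{-2\tau}\sin\vartheta$. Consequently
\[
H_\psi=\frac{g''(t)}{g'(t)}\,t_\phi-\frac12\tau_\phi+\vartheta_\phi\cot\vartheta+\chi_\phi\tan\chi .
\]
The first term is negative, because $t_\phi<0$. We insert $\chi_\phi=-\frac32\vartheta_\phi$ and $\vartheta_\phi=\tau_\phi\tan\chi$. Then $H_\psi>0$ yields
\[
2\tan\chi\cot\vartheta>1+3\tan^2\chi .
\]
In particular $\chi>0$. Put $x=\pi-2\chi\in(0,\pi)$. The inequality $H\ge\pi/2$ means $x\le3\vartheta$, so
\[
2\cot\vartheta>\cot\chi+3\tan\chi=\frac{2(2+\cos x)}{\sin x}\ge\frac6x\ge\frac2\vartheta .
\]
Here we used the Cusa--Huygens inequality $x\ge3\sin x/(2+\cos x)$. It holds because the difference of the two sides vanishes at $0$ and has derivative $(1-\cos x)^2/(2+\cos x)^2$. We have reached $\tan\vartheta<\vartheta$, a contradiction.

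\emph{Step 4: conclusion.} The maximum of $\vartheta$ is attained on the open top. At that point $\vartheta_\phi=0$, and $\tau_\phi=\vartheta_\psi>0$ by the Hopf lemma. By \eqref{eq_range}, $\chi=0$ there, and Step 3 gives $\frac32\vartheta<\frac\pi2$.
\end{proof}

\subsection{Regularity away from stagnation}
We use the standard local estimates for the Neumann problem. Let $v$ be harmonic in a half-disc and $C^1$ up to the flat side, with normal derivative $v_\nu$ there. On a smaller concentric half-disc, for integers $j\ge0$,
\begin{equation}\label{eq_neumann}
\|v\|_{C^{1/2}}\le C\big(\|v\|_\infty+\|v_\nu\|_\infty\big),\qquad \|v\|_{C^{j+3/2}}\le C_j\big(\|v\|_\infty+\|v_\nu\|_{C^{j+1/2}}\big).
\end{equation}

\begin{lemma}[Local regularity]\label{lem_regularity}
Consider monotone waves with $\alpha_+\le\alpha\le A$ and $g(\eta)\ge\varepsilon>0$ on an open interval $J$. Let $J'\subset J$ be a compact interval and $k\in\mathbb N$. Then $\eta$ is bounded in $C^k(J')$, and $\psi$ is bounded in $C^k(\{0\le t\le\eta(\theta),\ \theta\in J'\})$, uniformly over these waves.
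\end{lemma}
\begin{proof}
By Lemmas~\ref{lem_dispersion} and~\ref{lem_speed}, $m/A^2\le\eta\le\log A$. Let $I$ be the segment of $\psi=m$ corresponding to $J$. By \eqref{eq_CR} and Theorem~\ref{thm_slope}, $1/(2A^2)\le\theta_\phi\le1/\varepsilon$ on $I$. So the image of $J'$ stays a fixed distance from the ends of $I$. Every derivative of $g$ is bounded at the levels that occur on $I$.

The function $\vartheta$ is bounded and harmonic, and its Neumann data \eqref{eq_top} are bounded on $I$. By \eqref{eq_neumann} it is bounded in $C^{1/2}$, locally on $I$. Suppose it is locally bounded in $C^{j+1/2}$. Then so is $t$, because $t_\phi=-\sin\vartheta/g(t)$, and hence so are the Neumann data. By \eqref{eq_neumann}, $\vartheta$ is locally bounded in $C^{j+3/2}$. By induction all derivatives are locally bounded. Since $\eta'=-\tan\vartheta$ and $d/d\theta=(g(t)/\cos\vartheta)\,d/d\phi$, with $\cos\vartheta>\frac12$, the same is true of $\eta$ on $J$. The Schauder estimates for the Dirichlet problem \cite[Chapter~6]{GT} now bound $\psi$.
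\end{proof}

\subsection{Proof of the global theorem}\label{subsec_final}
Parts (a) and (b) of Theorem~\ref{thm_main} have been proved. If $\alpha_\circ>\alpha_+$, the range of $\alpha$ on $\mathcal C_\delta$ is an interval that contains $\alpha_c>\alpha_\circ$ and omits $[\alpha_+,\alpha_\circ]$. So $\alpha>\alpha_\circ$ on $\mathcal C_\delta$, and (d) follows from (c).

To prove (c), suppose that (III) fails. Then there is $\alpha_*>\alpha_+$ with $\alpha_*\le\alpha<A$ on $\mathcal C_\delta$ for all small $\delta$. By Theorem~\ref{thm_slope}, (II) fails. It remains to prove (I).

\emph{Step 1: the continuum approaches stagnation.} Fix a small $\delta<m/A^2$. On $\mathcal C_\delta^+$ we have $g(\eta)^2=S^2Q_\alpha(S)\ge\delta$. Lemma~\ref{lem_regularity} bounds $\psi$ in $C^4$, while Lemma~\ref{lem_speed} and Theorem~\ref{thm_slope} give $\sqrt\delta/2\le\psi_t\le A^2$. The height is determined by $\psi(\log(1+h),\theta)=m(1+p)$, so $h$ is bounded in $C^4$. Thus $\mathcal C_\delta$ is bounded in $\mathbb R\times X$. It contains no laminar solution other than $b$.

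By Theorem~\ref{thm_LW}(b) and the symmetry $T$, the set $\mathcal C_\delta^+$ meets $\partial\mathcal O_\delta$. On $\mathcal C_\delta^+$ we have $\alpha>\alpha_+>\alpha_s$ and $(1+h)h_p=mR^2/\psi_t\ge m/A^2>\delta$. Hence $\mathcal C_\delta^+$ contains a monotone wave with $\min_\theta SQ_\alpha(S)=\delta$.

\emph{Step 2: the limit.} Choose such waves $(\alpha_n,\eta_n,\psi_n)$ for $\delta_n\downarrow0$, and extend $\psi_n$ by $m$ above the surface. We have $|\eta_n'|\le\sqrt3$ and $|\nabla\psi_n|\le A^2$. Along a subsequence, $\alpha_n\to\alpha\ge\alpha_*$, and $\eta_n\to\eta$ and $\psi_n\to\psi$ uniformly. From now on $g$, $r_-$ and $t_-$ refer to the limit parameter.

The profile $\eta$ is even, Lipschitz and nonincreasing on $[0,\pi]$, with $m/A^2\le\eta\le t_-$. Since $\min Q_\alpha(e^\eta)=0$, we have $\eta(0)=t_-$. The function $\psi$ is harmonic in $0<t<\eta(\theta)$, with boundary values $0$ and $m$. The gradients converge boundedly off the limit surface, and hence in $L^2$. By \eqref{eq_g}, $g'<0$ just below $t_-$, so Lemma~\ref{lem_speed} gives in the limit
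\begin{equation}\label{eq_growth}
|\nabla\psi|^2\le g(t)^2\le C(t_--t)\qquad\text{at fluid points with }t\text{ near }t_- .
\end{equation}

If $\eta(\theta_0)=t_-$ for some $\theta_0\in(0,\pi]$, the surface would contain a segment of the line $t=t_-$. The Hopf lemma on this segment would contradict \eqref{eq_growth}. So $\eta<t_-$ on $(0,2\pi)$, and Lemma~\ref{lem_regularity} applies, for large $n$, on each relatively compact subinterval. Away from the crest, the limit is therefore smooth and satisfies $|\nabla\psi|=g(\eta)>0$ on the surface. By \eqref{eq_growth}, $\nabla\psi$ extends continuously by zero to the crest. This gives a solution of \eqref{eq_model} with $\Psi\in C^1(\overline\Omega)$ and property (a) of Definition~\ref{def_waves}.

\emph{Step 3: the corner.} Put
\[
y=(\theta,\,t_--t),\qquad f=t_--\eta,\qquad u=m-\psi=m\Psi,\qquad \omega(y_2)=R^2Q_\alpha(R),\quad R=r_-e^{-y_2}.
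\]
Then $\kappa=\omega'(0)=2r_-^3\sqrt\Delta>0$. By Step 2, Proposition~\ref{prop_corner} applies. It gives the angle of $120^\circ$ and the blow-up limit $\frac23r_-^{3/2}\Delta^{1/4}\,U(y)$ for $m\Psi$. The Cartesian coordinates at the crest are $x=(R\sin\theta,\ r_--R\cos\theta)=r_-y+O(|y|^2)$. Under rescaling, this change of variables converges in $C^1_{\rm loc}$ to the dilation $x=r_-y$. So the angle is preserved, and $r^{-3/2}\Psi(P+rx)\to\frac{2\Delta^{1/4}}{3m}U(x)$ locally uniformly. The gradients converge almost everywhere and are locally uniformly bounded, so they converge in $L^2_{\rm loc}$. These are properties (b) and (c) of Definition~\ref{def_waves}, and (I) is proved. \qed

\section{Open problems}\label{sec_open}

In the band $\sinh^2\gamma<c_0\le\gamma^2e^{2\gamma}/(1+\gamma)^2$, alternative (III) remains undecided, as it does in \cite{Wang}. It would be excluded by Wang's conjecture that $\alpha>\alpha_c$ on $\mathcal C_\delta\setminus\{b\}$. By Theorem~\ref{thm_slope}, the slope stays below $60^\circ$ down to and including $\alpha=\alpha_+$. For $\alpha<\alpha_+$ the concavity used in Lemma~\ref{lem_concave} is lost, and our argument gives no slope bound.

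\end{document}
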